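\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand*{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ab}{\mathrm{Ab}_p}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\tb}{\widetilde{\beta}}

\begin{document}

\title{M\o ller automorphisms and actions of rigid groups on UHF-algebras}
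\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L40, 03E15}
\keywords{Relative property (T), Bernoulli shift, M\o ller automorphism, cocycle conjugacy, complete analytic set}

\begin{abstract}
Let $\Lambda$ be a countable group having an infinite subgroup with relative property (T), and let $D$ be a UHF-algebra of infinite type. Gardella and Lupini's theorem states that the strongly outer actions of $\Lambda$ on $D$ fall into continuum many weak cocycle conjugacy classes, and that conjugacy, cocycle conjugacy and weak cocycle conjugacy of such actions are complete analytic. We give a short, self-contained proof, which also covers mixing actions, weak closures, and their larger class of C*-algebras.

With each countably infinite abelian $p$-group $\Gamma$ we associate an action that depends continuously on $\Gamma$. We then find $\Gamma$ as a subgroup of $\Out(R)$: it consists of the limits at infinity of $\sigma_\gamma\circ(\sigma'_\gamma)^{-1}$, for suitable inner perturbations $\sigma$ and $\sigma'$ of the weak extension.
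\end{abstract}

\maketitle

\section{Introduction}

How many outer actions a countable group has on the hyperfinite II$_1$ factor $R$ depends on whether the group is amenable. If it is, there is just one up to cocycle conjugacy, by Ocneanu's extension \cite{Oc} of the work of Connes and Jones. If it is not, there are at least two \cite{Jo}. Uncountable families were found by Popa \cite{Po1} for groups with an infinite normal subgroup with relative property (T), and by Brothier and Vaes \cite{BV} for all nonamenable groups.

Gardella and Lupini conjectured a parallel dichotomy for strongly outer actions of torsion-free groups on finite strongly self-absorbing C*-algebras \cite[Conjecture~A]{GL}. The amenable half is proved in a recent preprint of Gardella \cite{Ga}. In the other direction, uncountably many actions are known to exist for groups containing $\mathbb{F}_2$ \cite{GL2}. For rigid groups, the main theorem of \cite{GL} determines the complexity as well as the number of classes.

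\begin{thmintro}[{\cite[Theorem~B]{GL}}]\label{thmA}
Suppose that the countable group $\Lambda$ has an infinite subgroup with relative property (T), and that $D$ is a UHF-algebra of infinite type. Then $\Lambda$ has continuum many strongly outer actions on $D$, no two of which are weakly cocycle conjugate. Conjugacy, cocycle conjugacy and weak cocycle conjugacy of strongly outer actions of $\Lambda$ on $D$ are complete analytic sets.
\end{thmintro}

The purpose of this paper is to give a short proof of Theorem~\ref{thmA}, together with the refinements in \cite[Theorem~4.7 and Corollaries~5.10 and~5.11]{GL}. They all come from the next statement. Here an \emph{$R$-trace} is a tracial state whose GNS representation generates $R$.

\begin{thmintro}\label{thmB}
\emph{(See Proposition~\ref{prop:basic} and Theorem~\ref{thm:main}.)}
Let $\Lambda$ be as above and let $p$ be a prime. Let $A$ be a separable unital C*-algebra with an $R$-trace, such that $A\cong A\otimes M_{p^\infty}\cong A^{\otimes\mathbb{N}}$. Then there are an $R$-trace $\tau$ on $A$ and a continuous map $\Gamma\mapsto\alpha^\Gamma$, from countably infinite abelian $p$-groups to strongly outer, $\tau$-mixing actions of $\Lambda$ on $A$, with the following properties.
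\begin{enumerate}
\item If $\Gamma\cong\Gamma'$, then $\alpha^\Gamma$ and $\alpha^{\Gamma'}$ are conjugate by an automorphism preserving $\tau$.
\item If $\alpha^\Gamma$ and $\alpha^{\Gamma'}$ are weakly cocycle conjugate, either on $A$ or on $\overline{A}^\tau$, then $\Gamma\cong\Gamma'$.
\end{enumerate}
\end{thmintro}

As in \cite{GL}, which follows \cite{Po2,To} on this point, $\alpha^\Gamma$ is the restriction of a Bernoulli shift to the fixed point algebra of the compact group $\widehat{\Gamma}$; related actions on $R$ were studied by Sako \cite{Sa}. The argument of \cite{GL} then has three parts. A model action of $\widehat\Gamma$ is built and analyzed using the classification of Rokhlin actions. The group is sought in a localized cohomology set equipped with a pairing, by means of Popa's superrigidity theorem. Finally, the construction is shown to be Borel using codes for C*-algebras and a uniformization theorem.

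We replace the first and third parts by a single formula for matrix units (Proposition~\ref{prop:UHF}). It shows that the fixed point algebra is UHF, and that it can be identified with $M_{p^\infty}$ by finite-dimensional choices, so that the reduction is continuous. For the second part we use a different invariant. Let $\Delta\subseteq\Lambda$ be the rigid subgroup, and consider the limits
\[
\lim_{\Delta\ni\gamma\to\infty}\sigma_\gamma\circ(\sigma'_\gamma)^{-1},
\]
where $\sigma$ and $\sigma'$ are $\Delta$-ergodic inner perturbations of the given action on $R$. These are automorphisms, so they come with a group law. Modulo inner automorphisms they form a copy of $\Gamma$ (Theorem~\ref{thm:W}). This also avoids a difficulty with the pairing, which is explained in Remark~\ref{rmk:pairing}.

Limits of this form are the M\o ller morphisms of scattering theory \cite[Section~5.4]{BR}, and the idea of recovering the dual of a gauge group from localized automorphisms of the fixed point algebra is due to Doplicher, Haag and Roberts \cite{DHR}. Property (T) enters only in Lemma~\ref{lem:rigid}. The deformation argument used there is Popa's \cite{Po1} (see also \cite{Va}). Only ergodic perturbations matter for us, and in that case it is short enough to give in full.

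No result of \cite{GL} is used. Beyond textbook material, the proof of Theorem~\ref{thmA} quotes only the theorem of Friedman and Stanley on isomorphism of abelian $p$-groups. For algebras with several traces we also quote Connes' theorem on subfactors of $R$.

Throughout, traces are tracial states, $\tr$ is the trace of a UHF-algebra, and tensor products of C*-algebras are minimal. References to \cite{GL} follow the numbering of the arXiv version.

\section{Background on group actions}

\subsection{Actions on C*-algebras}

Let $\alpha$ be an action of a countable group $\Lambda$ on a unital C*-algebra $A$. A map $u\colon\Lambda\to U(A)$ is a \emph{weak cocycle} if $u_\gamma\alpha_\gamma(u_\lambda)\in\mathbb{T}u_{\gamma\lambda}$ for all $\gamma,\lambda\in\Lambda$, and a \emph{cocycle} if all the scalars involved are $1$. An action is \emph{(weakly) cocycle conjugate} to $\alpha$ if it is conjugate to $\gamma\mapsto\Ad(u_\gamma)\circ\alpha_\gamma$ for some (weak) cocycle $u$.

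Given a trace $\tau$, we write $\overline{A}^\tau$ for the weak closure of $A$ in the GNS representation, and $\|x\|_\tau=\tau(x^*x)^{1/2}$, or $\|x\|_2$ when $\tau$ is understood. A $\tau$-preserving automorphism $\theta$ has a \emph{weak extension} $\overline{\theta}^\tau$ to $\overline{A}^\tau$. Two $\tau$-preserving actions are \emph{$\tau$-conjugate}, \emph{cocycle $\tau$-conjugate} or \emph{weakly cocycle $\tau$-conjugate} if their weak extensions are related in the corresponding way.

An automorphism $\theta$ is \emph{strongly outer} if $\overline{\theta}^\nu$ is outer for every $\theta$-invariant trace $\nu$. The action $\alpha$ is strongly outer if $\alpha_\gamma$ is for all $\gamma\neq1$. It is \emph{$\tau$-mixing} if it preserves $\tau$ and $\tau(\alpha_\gamma(x)y)\to\tau(x)\tau(y)$ as $\gamma\to\infty$, for all $x,y\in A$. It is \emph{weakly $\tau$-mixing} if it preserves $\tau$ and this convergence holds along some sequence in $\Lambda$.

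\begin{remark}\label{rmk:hyp}
In \cite{GL} the algebra $A\cong A\otimes M_{p^\infty}$ is assumed to be locally reflexive and to have an amenable trace. This provides an $R$-trace. Indeed, the amenable traces form a closed face of the trace simplex \cite[Chapter~6]{BO}, so one of them is extreme. Its weak closure is a factor containing $M_{p^\infty}$, and is hyperfinite since every amenable trace on a locally reflexive C*-algebra has hyperfinite weak closure \cite[Corollary~4.3.4]{Br}. Conversely, $R$-traces are extreme and amenable.
\end{remark}

\subsection{Bernoulli shifts and relative property (T)}

On any tensor power indexed by $\Lambda$, we denote by $\beta$ the Bernoulli shift, so that $\beta_\gamma$ moves the factor at $\lambda$ to the factor at $\gamma\lambda$.

\begin{lemma}\label{lem:mix}
Let $P$ and $Q$ be tracial von Neumann algebras, let $N=P^{\vt\Lambda}$, and let $\Delta\subseteq\Lambda$ be an infinite subgroup.
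\begin{enumerate}
\item For $x,y\in N$, we have $\tau(\beta_\gamma(x)y)\to\tau(x)\tau(y)$ and $\|[\beta_\gamma(x),y]\|_2\to0$ as $\gamma\to\infty$.
\item A finite-dimensional $\Delta$-invariant subspace of $N$ is contained in $\mathbb{C}1$.
\item If $\Delta$ acts on $Q$ preserving the trace, then the fixed points of the diagonal action of $\Delta$ on $Q\vt N$ lie in $Q\otimes1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ and $y$ are supported on finitely many factors, then $\beta_\gamma(x)$ and $y$ have disjoint supports for all but finitely many $\gamma$. Kaplansky's density theorem now gives (1). Hence the representation of $\Delta$ on $L^2(N)\ominus\mathbb{C}1$ has coefficients vanishing at infinity, and so does its tensor product with $L^2(Q)$. As $\Delta$ is infinite, neither has a nonzero finite-dimensional subrepresentation. This gives (2) and (3).
\end{proof}

A subgroup $\Delta\subseteq\Lambda$ has \emph{relative property (T)} if there are a finite set $F\subseteq\Lambda$ and $\varepsilon>0$ as follows: whenever a unitary representation $\pi$ of $\Lambda$ has a unit vector $\xi$ with $\|\pi_\gamma\xi-\xi\|<\varepsilon$ for all $\gamma\in F$, it has a nonzero $\Delta$-fixed vector.

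From now on we fix $\Lambda$, $p$ and $A$ as in Theorem~\ref{thmB}, and an infinite subgroup $\Delta\subseteq\Lambda$ with relative property (T).

\section{A model action for abelian \texorpdfstring{$p$}{p}-groups}

\subsection{The fixed point algebra}

Let $\Ab\subseteq\mathbb{N}^{\mathbb{N}\times\mathbb{N}}$ be the set of operations making $\mathbb{N}$ an abelian $p$-group with neutral element $0$. It is a $G_\delta$ set, and hence a Polish space. For $\Gamma\in\Ab$, let $\Gamma_n$ be the subgroup generated by $\{0,\dots,n\}$, regarded as a finite subset of $\mathbb{N}$ together with its addition table. The map $\Gamma\mapsto\Gamma_n$ is locally constant, and $\Gamma_n$ determines $\Gamma_m$ for $m\leq n$.

Let $\Gamma\in\Ab$ and let $G=\widehat{\Gamma}$ be its compact dual. For $a\in\Gamma$, let $B_a$ be the full matrix algebra with matrix units $e_{s,t}$ indexed by $s,t\in\langle a\rangle$. The group $G$ acts on $B_a$ by conjugation with the unitaries $\sum_s g(s)e_{s,s}$, for $g\in G$. Put
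\[
B_\Gamma=\bigotimes_{a\in\Gamma}B_a\qquad\text{and}\qquad C_\Gamma=B_\Gamma^{\otimes\Lambda}=\bigotimes_{(a,\lambda)\in\Gamma\times\Lambda}B_a ,
\]
and let $\rho$ be the product action of $G$ on $C_\Gamma$. It commutes with $\beta$, so the fixed point algebra $E_\Gamma=C_\Gamma^\rho$ is $\beta$-invariant.

We call $x$ \emph{homogeneous of degree} $a\in\Gamma$ if $\rho_g(x)=g(a)x$ for all $g\in G$. Thus $e_{s,t}$ has degree $s-t$. The copy $v_{a,\lambda}$ of $\sum_s e_{s+a,s}\in B_a$ in the factor $(a,\lambda)$ is a unitary of degree $a$.

\begin{proposition}\label{prop:UHF}
There are isomorphisms $\kappa_\Gamma\colon E_\Gamma\to M_{p^\infty}$, for $\Gamma\in\Ab$, such that $\kappa_\Gamma\circ\beta_\gamma\circ\kappa_\Gamma^{-1}\in\Aut(M_{p^\infty})$ depends continuously on $\Gamma$ for every $\gamma\in\Lambda$.
\end{proposition}

\begin{proof}
Enumerate $\Lambda=\{\lambda_1,\lambda_2,\dots\}$ without repetitions, and put $\Lambda_n=\{\lambda_1,\dots,\lambda_n\}$. Let $C_n\subseteq C_\Gamma$ be the tensor product of the factors indexed by $\Gamma_n\times\Lambda_n$. It is a matrix algebra of some size $p^{k_n}$, with $k_n\to\infty$. Its product matrix units $e_{x,y}$ are indexed by tuples of elements of $\Gamma_n$. Writing $|x|$ for the sum of the entries of $x$, the degree of $e_{x,y}$ is $|x|-|y|$. So $C_n^\rho$ is spanned by the $e_{x,y}$ with $|x|=|y|$. Averaging over $G$ shows that $\bigcup_nC_n^\rho$ is dense in $E_\Gamma$.

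For $a\in\Gamma_n$, the unitary $v_a=v_{a,\lambda_{n+1}}\in C_{n+1}$ commutes with $C_n$. Therefore
\[
\varphi_n(e_{x,y})=e_{x,y}\,v_{|x|}^*v_{|y|}
\]
defines a unital $*$-homomorphism $\varphi_n\colon C_n\to C_{n+1}$. Its values have degree $0$, and it is the identity on $C_n^\rho$. The matrix algebras $D_n=\varphi_n(C_n)$ thus satisfy
\[
C_n^\rho\subseteq D_n\subseteq C_{n+1}^\rho\subseteq D_{n+1}.
\]
Choose recursively isomorphisms $\kappa_n\colon D_n\to M_p^{\otimes k_n}\subseteq M_{p^\infty}$, each extending the previous one. This can be done because any two unital embeddings of one matrix algebra into another are unitarily conjugate. The chain $D_1\subseteq\dots\subseteq D_n$ is built from $\Gamma_{n+1}$ alone. Making one choice for each of the countably many values of $\Gamma_{n+1}$, we arrange that $\kappa_n$ depends only on $\Gamma_{n+1}$. The maps $\kappa_n$ extend to an isomorphism $\kappa_\Gamma\colon E_\Gamma\to M_{p^\infty}$.

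Fix $\Gamma$, $\gamma$ and $d\in M_p^{\otimes k}$. Take $n$ with $k_n\geq k$, and $m>n$ with $\gamma\Lambda_{n+1}\subseteq\Lambda_m$. Then $\beta_\gamma(\kappa_\Gamma^{-1}(d))\in C_m^\rho\subseteq D_m$, so $(\kappa_\Gamma\circ\beta_\gamma\circ\kappa_\Gamma^{-1})(d)$ is determined by $\Gamma_{m+1}$. It is therefore a locally constant function of $\Gamma$. Such elements $d$ are dense in $M_{p^\infty}$, and continuity follows.
\end{proof}

\subsection{The actions}

Put $\widetilde{A}=M_{p^\infty}\otimes A^{\otimes\Lambda}$. This algebra is isomorphic to $A$, so it is enough to construct our actions on $\widetilde{A}$.

\begin{definition}
For $\Gamma\in\Ab$, the action $\alpha^\Gamma\colon\Lambda\to\Aut(\widetilde{A})$ is given by
\[
\alpha^\Gamma_\gamma=(\kappa_\Gamma\circ\beta_\gamma\circ\kappa_\Gamma^{-1})\otimes\beta_\gamma .
\]
\end{definition}

When $\Gamma$ is fixed we suppress $\kappa_\Gamma$, and view $\alpha^\Gamma$ as the restriction of the Bernoulli shift on $(B_\Gamma\otimes A)^{\otimes\Lambda}$ to $E_\Gamma\otimes A^{\otimes\Lambda}$.

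\begin{proposition}\label{prop:basic}
The map $\Gamma\mapsto\alpha^\Gamma$ is continuous, and the following hold for all $\Gamma,\Gamma'\in\Ab$.
\begin{enumerate}
\item The action $\alpha^\Gamma$ is strongly outer.
\item The $\alpha^\Gamma$-invariant $R$-traces on $\widetilde A$ are exactly the traces $\tau=\tr\otimes\tau_0^{\otimes\Lambda}$, where $\tau_0$ is an $R$-trace on $A$. For each of them, $\alpha^\Gamma$ is $\tau$-mixing.
\item If $\Gamma\cong\Gamma'$, then $\alpha^\Gamma$ and $\alpha^{\Gamma'}$ are conjugate by an automorphism preserving all these traces.
\end{enumerate}
\end{proposition}

\begin{proof}
Continuity is immediate from Proposition~\ref{prop:UHF}.

(1): Fix $a\neq0$ and a diagonal unitary of trace zero in $B_a$. Let $z_\lambda\in E_\Gamma$ be its copy in the factor $(a,\lambda)$. As $\lambda\to\infty$, the unitaries $z_\lambda$ asymptotically commute in norm with every element of $\widetilde A$. So for any trace $\nu$ and any unitary $w$ in the corresponding weak closure, $\|wz_\lambda w^*-z_\lambda\|_\nu\to0$. On the other hand, $\nu$ restricts to the unique trace on $E_\Gamma$, so for $\gamma\neq1$ we have $\|\alpha^\Gamma_\gamma(z_\lambda)-z_\lambda\|_\nu=\|z_{\gamma\lambda}-z_\lambda\|_\nu=\sqrt2$.

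(2): Traces of the stated form are invariant $R$-traces, and mixing follows from Lemma~\ref{lem:mix}(1). Conversely, let $\tau$ be an invariant $R$-trace. The weak closures of $M_{p^\infty}$ and of the copies of $A$ commute with each other and generate a factor, so each of them is a factor. Since a finite factor has only one trace, $\tau$ is a product trace. By invariance it has the same restriction $\tau_0$ to every copy of $A$. Finally, $\overline{A}^{\tau_0}$ is an infinite-dimensional subfactor of $R$, and every such subfactor is isomorphic to $R$ \cite{Co}. (For a UHF-algebra there is only one trace, and this converse is not needed.)

(3): An isomorphism $\Gamma\to\Gamma'$ induces an isomorphism $B_\Gamma\to B_{\Gamma'}$ that respects degrees, and hence a $\beta$-equivariant isomorphism $E_\Gamma\to E_{\Gamma'}$. Tensor it with the identity of $A^{\otimes\Lambda}$.
\end{proof}

\section{A continuum of actions}

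\subsection{The M\o ller group}

\begin{definition}\label{df:W}
Let $\alpha$ be an action of $\Lambda$ on a II$_1$ factor $M$. An \emph{ergodic lift} of $\alpha$ is an action $\sigma$ of $\Lambda$ on $M$ such that $\sigma_\gamma\circ\alpha_\gamma^{-1}$ is inner for every $\gamma\in\Lambda$, and such that $\sigma|_\Delta$ fixes only the scalars. We call $\theta\in\Aut(M)$ a \emph{M\o ller automorphism} if there are ergodic lifts $\sigma$ and $\sigma'$ with
\[
\lim_{\Delta\ni\gamma\to\infty}\big\|(\sigma_\gamma\circ(\sigma'_\gamma)^{-1})(x)-\theta(x)\big\|_2=0\qquad\text{for all }x\in M.
\]
The \emph{M\o ller group} $W(\alpha)$ is the subgroup of $\Out(M)$ generated by the classes of these automorphisms.
\end{definition}

The definition involves $\alpha$ only through the induced homomorphism $\Lambda\to\Out(M)$. Hence \emph{weakly cocycle conjugate actions have isomorphic M\o ller groups}.

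In the rest of this subsection, fix $\Gamma\in\Ab$ and an $\alpha^\Gamma$-invariant $R$-trace $\tr\otimes\tau_0^{\otimes\Lambda}$. The weak closure of $(B_\Gamma\otimes A)^{\otimes\Lambda}$ with respect to $(\tr\otimes\tau_0)^{\otimes\Lambda}$ is the factor
\[
N=\big(\overline{B_\Gamma}^{\,\tr}\vt R\big)^{\vt\Lambda}.
\]
Extend $\rho$ to $N$, acting trivially on the copies of $R$, and put $M=N^\rho$. By averaging over $G$, we see that $M$ is the weak closure of $E_\Gamma\otimes A^{\otimes\Lambda}$. So $M\cong R$, and the weak extension of $\alpha^\Gamma$ is $\alpha=\beta|_M$.

\begin{lemma}\label{lem:rigid}
For every ergodic lift $\sigma$ of $\alpha$, there is a homogeneous unitary $v\in N$ such that $\sigma_\gamma=\Ad(v\beta_\gamma(v)^*)\circ\alpha_\gamma$ for all $\gamma\in\Delta$.
\end{lemma}

\begin{proof}
Write $\sigma_\gamma=\Ad(u_\gamma)\circ\alpha_\gamma$ with $u_\gamma\in U(M)$. Since $M$ is a factor, $u$ is a weak cocycle. Put $\tb=\beta\otimes\beta$, and let $L\subseteq N\vt N$ be the fixed point algebra of the diagonal action $g\mapsto\rho_g\otimes\rho_g$.

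\begin{claim*}
There is a unitary $y\in L$ with $(u_\gamma\otimes1)\tb_\gamma(y)=y(1\otimes u_\gamma)$ for all $\gamma\in\Delta$.
\end{claim*}

\begin{proof}[Proof of claim]
Writing $R$ as an infinite tensor power of $M_2$, we express the base $\overline{B_\Gamma}^{\,\tr}\vt R$ as a tensor product of matrix algebras $M_{n_j}$, on each of which $G$ acts by inner automorphisms. Let $q_j\in M_{n_j}\otimes M_{n_j}$ be the projection onto the antisymmetric tensors. It commutes with $d\otimes d$ for all $d\in M_{n_j}$, and $e^{\pi iq_j}$ is the flip unitary. Hence
\[
\zeta_t=\bigotimes_{j,\lambda}\Ad(e^{\pi itq_j}),\qquad t\in\mathbb{R},
\]
is a pointwise $\|\cdot\|_2$-continuous flow on $N\vt N$ which commutes with $\tb$ and leaves $L$ invariant, and $\zeta_1$ is the flip.

Put $w_\gamma=u_\gamma\otimes1\in L$. For each $t$, the formula
\[
\pi_\gamma(\xi)=w_\gamma\tb_\gamma(\xi)\zeta_t(w_\gamma)^*
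\]
defines a unitary representation of $\Lambda$ on $L^2(L)$, because the scalars in the weak cocycle identity cancel. We have $\|\pi_\gamma(1)-1\|_2=\|w_\gamma-\zeta_t(w_\gamma)\|_2$. So if $t=1/n$ with $n$ large, relative property (T) provides a nonzero $\Delta$-fixed vector. By uniqueness of the polar decomposition, its polar part $x\in L$ is fixed as well:
\begin{equation}\label{eq:x}
w_\gamma\tb_\gamma(x)=x\zeta_t(w_\gamma)\qquad\text{for all }\gamma\in\Delta.
\end{equation}
The nonzero projection $xx^*$ is then fixed by $(\Ad(u_\gamma)\circ\beta_\gamma)\otimes\beta_\gamma$ for $\gamma\in\Delta$. By Lemma~\ref{lem:mix}(3), it lies in $L\cap(N\otimes1)=M\otimes1$. Since $\sigma|_\Delta$ is ergodic, $xx^*=1$, and so $x$ is a unitary. Set $y=x\zeta_t(x)\cdots\zeta_{(n-1)t}(x)$. Applying \eqref{eq:x} $n$ times gives $w_\gamma\tb_\gamma(y)=y\zeta_1(w_\gamma)=y(1\otimes u_\gamma)$.
\end{proof}

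Let $T$ be the operator on $L^2(N)$ with kernel $y$, that is, $T\eta=(\id\otimes\tau)(y(1\otimes\eta))$, where $\tau$ is the trace of $N$. It is a nonzero Hilbert--Schmidt operator. Its range is contained in $N$, because $\|T\eta\|\leq\|\eta\|_1\leq\|\eta\|_2$. For $\gamma\in\Delta$, define a unitary $U_\gamma$ on $L^2(N)$ by $U_\gamma\eta=u_\gamma\beta_\gamma(\eta)$. The claim gives
\[
y(1\otimes U_\gamma\eta)=(u_\gamma\otimes1)\tb_\gamma\big(y(1\otimes\eta)\big),
\]
so $T$ commutes with $U_\gamma$. Similarly, $T$ commutes with every $\rho_g$, since $y\in L$.

Let $V$ be the eigenspace of $TT^*$ for a nonzero eigenvalue. It is a finite-dimensional subspace of $N$, invariant under all the $U_\gamma$ and $\rho_g$. As $\beta_\gamma(\xi^*\eta)=(U_\gamma\xi)^*(U_\gamma\eta)$, the span of $V^*V$ is $\Delta$-invariant, so $V^*V\subseteq\mathbb{C}1$ by Lemma~\ref{lem:mix}(2). It follows that any unit vector $v\in V$ is a unitary, and that $V=\mathbb{C}v$. Invariance under $\rho$ says that $v$ is homogeneous. Invariance under $U_\gamma$ says that $u_\gamma\in\mathbb{T}\,v\beta_\gamma(v)^*$.
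\end{proof}

\begin{theorem}\label{thm:W}
The M\o ller automorphisms of $\alpha$ are exactly the maps $\Ad(v)|_M$, for $v\in N$ a homogeneous unitary, and $W(\alpha)\cong\Gamma$.
\end{theorem}

\begin{proof}
Let $\sigma$ and $\sigma'$ be ergodic lifts, and let $v$ and $v'$ be the unitaries that Lemma~\ref{lem:rigid} gives for them. For $x\in M$, Lemma~\ref{lem:mix}(1) shows that
\begin{equation}\label{eq:limit}
(\sigma_\gamma\circ(\sigma'_\gamma)^{-1})(x)=\Ad\big(v\,\beta_\gamma(v^*v')\,v'^*\big)(x)\longrightarrow\Ad(vv'^*)(x)
\end{equation}
in $\|\cdot\|_2$ as $\gamma\to\infty$ in $\Delta$. Conversely, let $v$ be any homogeneous unitary. It normalizes $M$, and $v\beta_\gamma(v)^*\in M$ for all $\gamma\in\Lambda$. So
\[
\sigma_\gamma=\Ad(v)\circ\alpha_\gamma\circ\Ad(v^*)=\Ad(v\beta_\gamma(v)^*)\circ\alpha_\gamma
\]
is an ergodic lift, as is $\sigma'=\alpha$. For this pair, the limit in \eqref{eq:limit} is $\Ad(v)|_M$. This proves the first assertion.

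Next we check that $M'\cap N=\mathbb{C}1$. Let $z\in M'\cap N$ and let $x\in N$ have degree $a$. Then $xv_{a,\lambda}^*\in M$ for all $\lambda\in\Lambda$, so
\[
\|[z,x]\|_2=\|[z,x]v_{a,\lambda}^*\|_2=\|x[z,v_{a,\lambda}^*]\|_2 .
\]
The right-hand side tends to $0$ as $\lambda\to\infty$, by Lemma~\ref{lem:mix}(1). Homogeneous elements generate $N$, so $z$ is central, and hence a scalar.

Thus, for a homogeneous unitary $v$, the automorphism $\Ad(v)|_M$ is inner if and only if $v\in M$, that is, if and only if $v$ has degree $0$. So $W(\alpha)$ is the group of homogeneous unitaries modulo the kernel of the degree homomorphism. Every degree occurs, and therefore $W(\alpha)\cong\Gamma$.
\end{proof}

\begin{remark}\label{rmk:pairing}
In \cite[Lemma~4.1]{GL}, the group law of $\Gamma$ is identified with the pairing $([u],[u'])\mapsto[u\otimes u']$ of $\Delta$-localized weak cohomology classes. That identification appears to need amending, because the pairing is not commutative. Indeed, let $u_\gamma=v\beta_\gamma(v)^*$ with $v$ a unitary of nonzero degree. Suppose that a unitary $z\in M\vt M$ satisfies $1\otimes u_\gamma\in\mathbb{T}\,z^*(u_\gamma\otimes1)\tb_\gamma(z)$ for all $\gamma\in\Delta$. Then $(v^*\otimes1)z(1\otimes v)$ spans a $\Delta$-invariant line, so it is a scalar. This forces $v\otimes v^*\in M\vt M$, which is false. In Theorem~\ref{thm:W} the group law comes from composition of automorphisms instead.
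\end{remark}

\subsection{Distinguishing the actions}

Fix an $R$-trace $\tau_0$ on $A$, and let $\tau=\tr\otimes\tau_0^{\otimes\Lambda}$. We transport $\tau$ and all the actions $\alpha^\Gamma$ to $A$ by one fixed isomorphism $\widetilde A\cong A$. Together with Proposition~\ref{prop:basic}, the next result proves Theorem~\ref{thmB}.

\begin{theorem}\label{thm:main}
For $\Gamma,\Gamma'\in\Ab$, each of the following conditions is equivalent to $\Gamma\cong\Gamma'$: the actions $\alpha^\Gamma$ and $\alpha^{\Gamma'}$ are
\begin{enumerate}
\item conjugate;
\item cocycle conjugate;
\item weakly cocycle conjugate;
\item $\tau$-conjugate;
\item cocycle $\tau$-conjugate;
\item weakly cocycle $\tau$-conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Gamma\cong\Gamma'$, all six hold by Proposition~\ref{prop:basic}(3). Each of the six implies (3) or (6), and (6) implies $\Gamma\cong\Gamma'$ by Theorem~\ref{thm:W}. Assume (3), say $\psi\circ\alpha^\Gamma_\gamma\circ\psi^{-1}=\Ad(u_\gamma)\circ\alpha^{\Gamma'}_\gamma$ for all $\gamma\in\Lambda$. Then $\tau'=\tau\circ\psi^{-1}$ is an $\alpha^{\Gamma'}$-invariant $R$-trace, and $\psi$ extends to a weak cocycle conjugacy between the weak extensions to $\overline{A}^\tau$ and $\overline{A}^{\tau'}$. Theorem~\ref{thm:W} holds for every invariant $R$-trace, so again $\Gamma\cong\Gamma'$.
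\end{proof}

\begin{corollary}\label{cor:continuum}
There are continuum many strongly outer, $\tau$-mixing actions of $\Lambda$ on $A$, no two of which are weakly cocycle conjugate or weakly cocycle $\tau$-conjugate.
\end{corollary}

\begin{proof}
Use the groups $\bigoplus_{n\in S}\mathbb{Z}/p^n\mathbb{Z}$, for infinite sets $S$ of positive integers. They are pairwise nonisomorphic: $n\in S$ if and only if some element of order $p$ is divisible by $p^{n-1}$ but not by $p^n$.
\end{proof}

\section{The conjugacy relations are complete analytic}

\subsection{Spaces of actions}

An analytic subset of a standard Borel space is \emph{complete analytic} if every analytic subset of a Polish space is its preimage under some Borel map. Such a set is not Borel; see \cite{Ke}. An equivalence relation on $X$ is regarded as a subset of $X\times X$.

The actions of $\Lambda$ on $A$ form a closed subset of the Polish space $\Aut(A)^\Lambda$. The $\tau$-mixing actions and the weakly $\tau$-mixing actions form Borel subsets, since these conditions can be tested on a countable dense subset of $A$. For strong outerness we reprove \cite[Proposition~5.7]{GL}. We keep its use of compactness of the trace simplex $\mathrm{T}(A)$, but detect inner automorphisms by the usual convexity argument.

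\begin{lemma}\label{lem:Gdelta}
The strongly outer automorphisms form a $G_\delta$ subset of $\Aut(A)$.
\end{lemma}

\begin{proof}
For $b$ in a countable dense subset of $A$, consider the pairs $(\theta,\nu)\in\Aut(A)\times\mathrm{T}(A)$ satisfying
\[
\nu\circ\theta=\nu,\qquad\|b\|_\nu\geq2,\qquad\text{and}\qquad\|\theta(w)bw^*-b\|_\nu\leq1\ \text{ for all }w\in U(A).
\]
They form a closed set. As $\mathrm{T}(A)$ is compact, its projection $Z_b\subseteq\Aut(A)$ is closed. We show that $\theta$ fails to be strongly outer exactly when it belongs to some $Z_b$.

If $\overline\theta^\nu=\Ad(z)$, then $\theta\in Z_b$ for any $b$ with $\|b-3z\|_\nu\leq1/2$. Conversely, suppose that $\nu$ witnesses $\theta\in Z_b$. Let $z\in\overline{A}^\nu$ be the element of least $\|\cdot\|_\nu$-norm in the closed convex hull of $\{\theta(w)bw^*\colon w\in U(A)\}$. Then $z\neq0$, and by uniqueness $\theta(w)zw^*=z$ for all $w\in U(A)$. So $\overline\theta^\nu(x)z=zx$ for all $x\in\overline{A}^\nu$, and $z^*z$ and $zz^*$ are central. The polar part $z_0$ of $z$ satisfies the same identity. Its initial and final projections are central and equivalent, so they are the same projection $e$. Taking $x=e$ gives $\overline\theta^\nu(e)\geq e$, with equality because $\nu$ is invariant. Thus $\nu(e\,\cdot)/\nu(e)$ is a $\theta$-invariant trace, for which the weak extension of $\theta$ is $\Ad(z_0)$.
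\end{proof}

\subsection{The reduction}

We use the theorem of Friedman and Stanley that isomorphism is a complete analytic subset of $\Ab\times\Ab$ \cite[Theorem~6]{FS}.

\begin{theorem}\label{thm:analytic}
Conjugacy, cocycle conjugacy and weak cocycle conjugacy are complete analytic on the space of strongly outer actions of $\Lambda$ on $A$. All six relations of Theorem~\ref{thm:main} are complete analytic on the subspace of $\tau$-mixing actions, and also on the subspace of weakly $\tau$-mixing actions.
\end{theorem}

\begin{proof}
Let $X$ be one of these three spaces. It is a Borel set by Lemma~\ref{lem:Gdelta} and the preceding remarks. Each relation is the projection of a closed subset of $X^2\times\Aut(A)\times U(A)^\Lambda$ or of $X^2\times\Aut(R)\times U(R)^\Lambda$, where $\Aut(R)$ and $U(R)$ carry their Polish $\|\cdot\|_2$-topologies. So it is analytic. The map $\Gamma\mapsto\alpha^\Gamma$ is continuous and takes values in $X$, by Proposition~\ref{prop:basic}. By Theorem~\ref{thm:main}, the preimage of each relation is isomorphism on $\Ab$, which is complete analytic.
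\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
A UHF-algebra $D$ of infinite type satisfies $D\cong D\otimes M_{p^\infty}\cong D^{\otimes\mathbb{N}}$ for some prime $p$, and its trace is an $R$-trace. Apply Corollary~\ref{cor:continuum} and Theorem~\ref{thm:analytic} with $A=D$.
\end{proof}

Every action on $D$ preserves the trace, so the proof of Theorem~\ref{thm:analytic} also shows that the three relations taken in the weak closure are complete analytic on the space of all strongly outer actions on $D$. By Remark~\ref{rmk:hyp}, Corollary~\ref{cor:continuum} and Theorem~\ref{thm:analytic} apply to every separable, unital, locally reflexive C*-algebra $A\cong A\otimes M_{p^\infty}\cong A^{\otimes\mathbb{N}}$ with an amenable trace, which is the generality of \cite{GL}.

\end{document}
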